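# An eigenfunction proof of large deviations for Markovian nonlinear Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved a large deviation principle for Hawkes processes whose rate function is continuous, sublinear and bounded away from zero, and whose exciting function is a sum of exponentials. We give a short proof of this theorem and of both of Zhu's variational formulas for the limiting logarithmic moment generating function. Everything is derived from one positive eigenfunction of the transition operator between consecutive points. No minimax theorem or ergodic theorem is used.

*Key words:* Hawkes processes, large deviations, positive operators. *MSC:* 60G55, 60F10.

## 1. Introduction

Let $N$ be a simple point process on $(0,\infty)$ with points $\tau_1<\tau_2<\cdots$, and write $N_t=N(0,t]$. It is a Hawkes process with rate function $\lambda$ and exciting function $h$ if its intensity at time $t$ is
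$$\lambda\Big(\sum_{\tau_j<t}h(t-\tau_j)\Big).$$
The linear model goes back to Hawkes [10], and the nonlinear one to Brémaud and Massoulié [3]. Throughout, we assume that:

- $h(t)=\sum_{i=1}^d a_ie^{-b_it}>0$, where $b_i>0$ and the $a_i\ne0$ may have either sign. Like terms are collected, so the $b_i$ are distinct.
- $\lambda$ is continuous, $\lambda\ge c>0$, and $\lambda(z)/z\to0$ as $z\to\infty$.

For linear $\lambda$, Bordenave and Torrisi [1] derived the large deviation principle (LDP) for $N_t/t$ from the cluster representation. Under the assumptions above, the LDP and the variational formulas are due to Zhu [15]: see Theorems 2 and 4 there for $d=1$, and Theorems 7 and 8 for general $d$. That proof combines Echeverría's theorem, weak compactness of entropy level sets, a minimax theorem, the ergodic theorem for tilted processes, and a convexity lemma. Zhu [14] also obtained a process-level LDP for decreasing $h$ and increasing Lipschitz $\lambda$. Cattiaux, Colombani and Costa [4] treated compactly supported signed $h$ by renewal methods.

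We reprove the four theorems of [15] just mentioned, for all $d$ at once. The non-Markovian results of that paper are not considered. Instead of fixing the tilt $\theta$ and looking for the growth rate of $\mathbb E[e^{\theta N_t}]$, we fix the growth rate $\gamma$ and solve for $\theta$. This is an eigenvalue problem for an explicit integral operator with a compact power. Apart from elementary analysis and Markov process theory, we quote only the likelihood ratio formula for point processes and the Gärtner–Ellis theorem.

The tools have well-known origins. Passing from a counting process to its arrival times is the inversion studied by Glynn and Whitt [9]. Principal eigenfunctions were used for large deviations by Ney and Nummelin [13] and Kontoyiannis and Meyn [11]. Our scheme of exponential weight, compactness and Doob transform is closest to that of Ferré, Rousset and Stoltz [8]. Jump times were used to produce densities for Hawkes processes in [15] and [7]. Two points need separate care here: the process need not be irreducible on its state space, and the eigenfunctions may cover only those $\theta$ above a threshold.

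Section 2 constructs the eigenfunction. Section 3 proves the LDP, and Section 4 proves the variational formulas.

## 2. An eigenfunction lemma

Set $a=(a_1,\dots,a_d)$, $\mathcal Z=\{z\in\mathbb R^d:a_iz_i\ge0\text{ for all }i\}$, and
$$|z|=\sum_i|z_i|,\qquad \beta(z)=\sum_ib_i|z_i|,\qquad \varphi_tz=(e^{-b_it}z_i)_{i\le d}.$$
Note that $|z|$ is linear on $\mathcal Z$. The process $Z_t=\sum_{\tau_j\le t}\varphi_{t-\tau_j}a$ is Markov on $\mathcal Z$. It follows the flow $\varphi$ and jumps by $a$ at rate $\lambda(z_1+\dots+z_d)$, which we abbreviate to $\lambda(z)$. Negative arguments of $\lambda$ do not occur for the Hawkes process, and we give them the value $\lambda_0:=\lambda(0)$.

Let $\mathbb P_z$ be the law started from $z$, so that $\mathbb P=\mathbb P_0$. Since
$$|Z_t|\le|Z_0|+|a|N_t,\tag{2.1}$$
the intensity is at most affine in $N_t$, and there is no explosion. Write
$$Df(z)=\frac{d}{dt}f(\varphi_tz)\Big|_{t=0+},\qquad \mathcal L_\theta f=Df+\lambda\,\big[e^\theta f(\cdot+a)-f\big].$$
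Thus $\mathcal L_0$ is the generator of $Z$, and $D|z|=-\beta$. We write $\|\cdot\|$ for the supremum norm and the associated operator norm.

Fix $\kappa>0$ and $\gamma>-\lambda_0$. Put $V(z)=e^{\kappa|z|}$ and $q=\gamma+\lambda+\kappa\beta$. Define $T=T_\gamma$ by
$$Tw(z)=\frac{\mathbb E_z\big[e^{-\gamma\tau_1}(Vw)(Z_{\tau_1})\big]}{V(z)}=\int_0^\infty k(z,t)\,w(\varphi_tz+a)\,dt,\tag{2.2}$$
where
$$k(z,t)=e^{\kappa|a|}\lambda(\varphi_tz)\exp\Big(-\int_0^tq(\varphi_sz)\,ds\Big)>0.$$

**Lemma 1.** *(i) $T$ is a bounded operator from $C_b(\mathcal Z)$ to $C_0(\mathcal Z)$. The map $\gamma\mapsto T_\gamma$ is norm differentiable, and its derivative has kernel $-t\,k(z,t)$. Also $\|T_\gamma\|\to0$ as $\gamma\to\infty$.*

*(ii) Let $m=d+1$. The family $\{T^mw:w\text{ Borel},\ \|w\|\le1\}$ is uniformly equicontinuous and relatively compact in $C_0(\mathcal Z)$.*

*Proof.* (i) Uniformly on bounded sets of $z$, we have $q(\varphi_tz)\to q(0)>0$, and so $k(z,t)\le Ce^{-q(0)t/2}$. Hence $Tw$ is continuous.

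Given $\eta>0$, sublinearity provides $R$ such that $e^{\kappa|a|}\lambda\le\eta q$ and $q\ge1$ on $\{|z|\ge R\}$. Splitting (2.2) at the time $\sigma(z)$ when the flow reaches $\{|y|\le R\}$ gives
$$T1(z)\le\eta+e^{-\sigma(z)}\sup_{|y|\le R}T1(y).$$
Since $\sigma(z)\to\infty$ as $|z|\to\infty$, we get $T1\in C_0$. For large $\gamma$ the bound $e^{\kappa|a|}\lambda\le\eta q$ holds everywhere, so $\|T\|\le\eta$. Differentiability follows by writing $k_\gamma=e^{-(\gamma-\gamma_0)t}k_{\gamma_0}$ with $-\lambda_0<\gamma_0<\gamma$.

(ii) Use the variables $s_0=\tau_m$ and $s_j=\tau_m-\tau_j$ for $1\le j\le d$. Then
$$T^mw(z)=\int_{s_0>\dots>s_d>0}k_m(z,s)\,w\big(\varphi_{s_0}z+a+A(s)\big)\,ds,\qquad A(s)=\sum_{j=1}^d\varphi_{s_j}a,\tag{2.3}$$
where $k_m$ is a product of $m$ factors $k$. It is continuous, and it is at most $Ce^{-q(0)s_0/2}$ for bounded $z$.

The Jacobian of $A$ in $(s_1,\dots,s_d)$ is $\det(-a_ib_ie^{-b_is_j})$. It does not vanish, because by Rolle's theorem a nontrivial combination of $d$ distinct exponentials has at most $d-1$ real zeros. So, for fixed $z$, the image of $k_m(z,s)\,ds$ under $s\mapsto(s_0,a+A(s))$ has an integrable density $p(s_0,y)$. For $\|w\|\le1$,
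$$|T^mw(z')-T^mw(z)|\le\int|k_m(z',s)-k_m(z,s)|\,ds+\iint|p(s_0,y-\varphi_{s_0}z')-p(s_0,y-\varphi_{s_0}z)|\,dy\,ds_0 .$$
Both terms tend to $0$ as $z'\to z$, by dominated convergence and continuity of translations in $L^1$. Also $|T^mw|\le\|T\|^d\,T1\in C_0$. The claim follows from the Arzelà–Ascoli theorem. ∎

**Lemma 2.** *For every $\gamma>-\lambda_0$ there are a number $\theta=\theta(\gamma)$ and a continuous function $u>0$ such that*
$$\mathcal L_\theta u=\gamma u,\qquad \log u(z)=o(|z|)\quad\text{as }|z|\to\infty.\tag{2.4}$$
*For each $\kappa$, the function $v=u/V$ satisfies $Tv=e^{-\theta}v$, and some probability measure $\nu$ satisfies $\nu T=e^{-\theta}\nu$. The function $\theta(\gamma)$ is differentiable, has positive derivative, and tends to $\infty$ as $\gamma\to\infty$.*

*Proof.* **Existence.** This step is the usual resolvent argument for the Krein–Rutman theorem [12]. Let $r=\lim\|T^n1\|^{1/n}$. Since $\mathbb E\tau_n\le n/c$, Jensen's inequality gives $T^n1(0)\ge e^{-|\gamma|n/c}$. Hence $r\ge e^{-|\gamma|/c}$.

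For $\rho>r$, let $w_\rho=\sum_{n\ge0}\rho^{-n-1}T^n1$. Then $w_\rho\ge1/\rho$ and
$$Tw_\rho=\rho w_\rho-1\le(\rho-\|w_\rho\|^{-1})\,w_\rho .$$
Iterating gives $r\le\rho-\|w_\rho\|^{-1}$, so $\|w_\rho\|\to\infty$ as $\rho\downarrow r$. Therefore $v_\rho=w_\rho/\|w_\rho\|$ satisfies $Tv_\rho-rv_\rho\to0$, and hence $v_\rho-r^{-m}T^mv_\rho\to0$. Lemma 1(ii) yields a limit point $v\ge0$ with $\|v\|=1$ and $Tv=rv$.

Next choose $z_\rho$ with $w_\rho(z_\rho)\to\infty$. The probability measures
$$\nu_\rho=\frac1{w_\rho(z_\rho)}\sum_{n\ge0}\rho^{-n-1}T^n(z_\rho,\cdot)$$
satisfy $\nu_\rho(Tg)-r\nu_\rho(g)\to0$ for $g\in C_b$. Since $Tg\in C_0$, any vague limit point $\nu$ satisfies $\nu T=r\nu$ and $\nu(T1)=r$. In particular, it has mass one.

**Positivity and uniqueness.** Call $F\subset\mathcal Z$ *absorbing* if $\varphi_tz+a\in F$ for all $z\in F$ and $t\ge0$. We claim:

$(*)$ *If $w\in C_b$, $Tw=\rho w$ with $\rho>0$, and $w$ vanishes on a nonempty absorbing set $F$, then $w\equiv0$.*

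By Lemma 1(ii), there is $\delta>0$ such that $|T^mg(z)-T^mg(z')|\le\frac12\rho^m\|g\|$ for all bounded Borel $g$ whenever $|z-z'|<\delta$. The open $\delta$-neighborhood $F_\delta$ of $F$ in $\mathcal Z$ is absorbing, since the maps $z\mapsto\varphi_tz+a$ are $1$-Lipschitz. So $g=w1_{F_\delta}$ satisfies $T^mg=\rho^mw$ on $F_\delta$. Comparing each point of $F_\delta$ with a point of $F$ within distance $\delta$ gives $\|g\|\le\frac12\|g\|$. Thus $w=0$ on $F_\delta$. As $\delta$ does not depend on $F$, repeating the argument exhausts the convex set $\mathcal Z$. This proves $(*)$.

Now let $w\in C_b$ be nonnegative and nonzero, with $Tw=\rho w$ and $\rho>0$. Its zero set is absorbing because $k>0$, so $w>0$ by $(*)$. In particular, $v>0$. Integrating against $\nu$ gives $\rho=r$.

Choose a constant $C$ such that $g=w-Cv$ vanishes at some point of $\operatorname{supp}\nu$. This support is absorbing, because $\nu T=r\nu$. The continuous function $T|g|-r|g|$ is nonnegative and has $\nu$-integral zero, so it vanishes on $\operatorname{supp}\nu$. Hence $\{g=0\}\cap\operatorname{supp}\nu$ is absorbing, and $(*)$ gives $g\equiv0$. We have shown:

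$(**)$ *$(r,v)$ is the only eigenpair of $T$ with positive eigenvalue and nonnegative eigenfunction of norm one.*

**Proof of (2.4).** Put $\theta=-\log r$ and $u=Vv$. The equation $Tv=rv$ at the point $\varphi_tz$ can be written as
$$e^{-\int_0^t(\gamma+\lambda)(\varphi_sz)ds}\,u(\varphi_tz)=e^\theta\int_t^\infty e^{-\int_0^{t'}(\gamma+\lambda)(\varphi_sz)ds}\,\lambda(\varphi_{t'}z)\,u(\varphi_{t'}z+a)\,dt'.$$
Differentiating in $t$ gives $\mathcal L_\theta u=\gamma u$.

If $u'$ is constructed from some $\kappa'<\kappa$, then $u'/V$ is a bounded positive eigenfunction of $T$. By $(**)$, neither $\theta$ nor, up to a constant factor, $u$ depends on $\kappa$. Hence $\log u\le C_\kappa+\kappa|z|$ for every $\kappa>0$. In the other direction,
$$D(\log u+\kappa|z|)\le\gamma+\lambda-\kappa\beta\le0$$
outside a ball. Following the flow into that ball shows that $\log u+\kappa|z|$ is bounded below. Thus $\log u=o(|z|)$.

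**Dependence on $\gamma$.** Let $\gamma'\to\gamma$. The numbers $r_{\gamma'}$ stay in a compact subset of $(0,\infty)$, and $v_{\gamma'}-r_{\gamma'}^{-m}T_\gamma^mv_{\gamma'}\to0$. So the pairs $(r_{\gamma'},v_{\gamma'})$ are relatively compact, and by $(**)$ they converge to $(r,v)$. Divide the identity
$$(r_{\gamma'}-r)\,\nu(v_{\gamma'})=\nu\big((T_{\gamma'}-T_\gamma)v_{\gamma'}\big)$$
by $\gamma'-\gamma$ and pass to the limit. This gives $dr/d\gamma=\nu\big((\partial_\gamma T)v\big)/\nu(v)<0$. Finally, $r\le\|T_\gamma\|\to0$ as $\gamma\to\infty$. ∎

## 3. Large deviations for the number of points

Let $\theta_c=\lim_{\gamma\downarrow-\lambda_0}\theta(\gamma)\in[-\infty,\infty)$. Define $\Gamma$ on $(\theta_c,\infty)$ as the inverse function of $\gamma\mapsto\theta(\gamma)$, and set $\Gamma(\theta)=-\lambda_0$ for $\theta\le\theta_c$. Then $\Gamma$ is continuous on $\mathbb R$, and it is differentiable with $\Gamma'>0$ on $(\theta_c,\infty)$.

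**Theorem 3.** *For every $\theta\in\mathbb R$,*
$$\lim_{t\to\infty}\frac1t\log\mathbb E\big[e^{\theta N_t}\big]=\Gamma(\theta).$$

*Proof.* Let $\theta>\theta_c$ and $\gamma=\Gamma(\theta)$. With $u$ from Lemma 2, set
$$\lambda_\theta(z)=\lambda(z)\,e^\theta\,\frac{u(z+a)}{u(z)}.\tag{3.1}$$
By (2.4), $D\log u=\gamma+\lambda-\lambda_\theta$. Therefore
$$M_t:=e^{\theta N_t-\gamma t}\frac{u(Z_t)}{u(Z_0)}=\exp\Big(\int_0^t\log\frac{\lambda_\theta}{\lambda}(Z_{s-})\,dN_s-\int_0^t(\lambda_\theta-\lambda)(Z_s)\,ds\Big).$$
The last expression is the likelihood ratio for changing the rate from $\lambda$ to $\lambda_\theta$. It is a positive local martingale, and if it is a martingale, then $N$ has intensity $\lambda_\theta(Z_{t-})$ under $M_t\,d\mathbb P_z$ [2, Chapter VI].

By (2.1) and (2.4), for each starting point $z$ and each $\varepsilon>0$ there is a constant $C$, independent of $t$, such that
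$$C^{-1}e^{(\theta-\varepsilon)N_t-\gamma t}\le M_t\le Ce^{(\theta+\varepsilon)N_t-\gamma t}.\tag{3.2}$$
Since $\mathbb E_zM_t\le1$ and $\theta$ can be arbitrarily large, the left inequality shows that $N_t$ has all exponential moments. The right inequality then makes $\sup_{s\le t}M_s$ integrable, so $M$ is a martingale. Taking expectations in (3.2) gives
$$\limsup_{t\to\infty}\frac1t\log\mathbb E\,e^{(\theta-\varepsilon)N_t}\le\Gamma(\theta)\le\liminf_{t\to\infty}\frac1t\log\mathbb E\,e^{(\theta+\varepsilon)N_t}.$$
Continuity of $\Gamma$ proves the theorem on $(\theta_c,\infty)$.

For $\theta\le\theta_c$, the upper bound follows by monotonicity in $\theta$. The lower bound follows from $\mathbb P(N_t=0)=e^{-\lambda_0t}$. ∎

**Theorem 4.** *The laws of $N_t/t$ satisfy the large deviation principle with speed $t$ and good rate function*
$$I(x)=\sup_{\theta\in\mathbb R}\{\theta x-\Gamma(\theta)\}.$$

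*Proof.* We use the following form of the Gärtner–Ellis theorem [6, Theorem 2.3.6 and Lemma 2.3.9]. If the limit $\Gamma$ exists and is finite everywhere, then $I$ is good and the upper bound holds for closed sets. Moreover, if $\Gamma$ is differentiable at $\theta$ and $G$ is an open set containing $\Gamma'(\theta)$, then
$$\liminf_{t\to\infty}\frac1t\log\mathbb P(N_t/t\in G)\ge-\big[\theta\Gamma'(\theta)-\Gamma(\theta)\big].\tag{3.3}$$

It remains to bound the left side of (3.3) below by $-I(x)$ for each $x$ in an open set $G$. We may assume $x\ge0$, since $I=\infty$ otherwise. As $N$ dominates a Poisson process of rate $c$, we have $\Gamma(\theta)\ge c(e^\theta-1)$ for $\theta\ge0$. Since $\Gamma$ is convex, $\Gamma'$ is continuous on $(\theta_c,\infty)$ and tends to $\infty$. So either $x=\Gamma'(\theta)$ for some $\theta>\theta_c$, in which case (3.3) applies, or $x<\Gamma'(\theta)$ for all $\theta>\theta_c$.

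In the second case, fix $\theta>\theta_c$ and put $\alpha=x/\Gamma'(\theta)\in[0,1)$. With probability $e^{-\lambda_0(1-\alpha)t}$ there is no point before time $(1-\alpha)t$, and the process then starts afresh from $0$. Apply (3.3) to the remaining time $\alpha t$; this is unnecessary if $\alpha=0$. We obtain
$$\begin{aligned}\liminf_{t\to\infty}\frac1t\log\mathbb P(N_t/t\in G)&\ge-(1-\alpha)\lambda_0-\alpha\big[\theta\Gamma'(\theta)-\Gamma(\theta)\big]\\&=-[\theta x-\Gamma(\theta)]-(1-\alpha)[\lambda_0+\Gamma(\theta)]\\&\ge-I(x)-[\lambda_0+\Gamma(\theta)].\end{aligned}$$
The last bracket tends to $0$ as $\theta\downarrow\theta_c$. ∎

**Remark 5.** The threshold $\theta_c$ can be finite. Take $d=1$ and $\lambda(z)=1+[\log(e+1/z)]^{-1/2}$, with $\lambda_0=1$. For $z\ge a$ and $\gamma>-1$, we have $k(z,t)\le Ce^{-\delta\sqrt t}$, with $C,\delta>0$ independent of $z$ and $\gamma$. Every jump lands in $[a,\infty)$, so $r$ stays bounded as $\gamma\downarrow-1$.

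## 4. Variational formulas for the limit

For a Borel function $\hat\lambda>0$, put
$$\hat{\mathcal A}f=Df+\hat\lambda\,\Delta f,\qquad \Delta f=f(\cdot+a)-f,\qquad \ell(\hat\lambda)=\lambda-\hat\lambda+\hat\lambda\log(\hat\lambda/\lambda)\ge0.$$
As in [15], let $\mathcal Q_e$ be the set of pairs $(\hat\lambda,\hat\pi)$ such that $\hat\pi$ is the unique invariant probability measure of the process with generator $\hat{\mathcal A}$ and $\int(|z|+\hat\lambda)\,d\hat\pi<\infty$. Let $\mathcal U$ be the set of functions $\exp(K|z|+g+L)$ on $\mathcal Z$, where $K>0$, $L\in\mathbb R$ and $g\in C^1_c(\mathbb R^d)$.

**Theorem 6.** *For every $\theta\in\mathbb R$,*
$$\Gamma(\theta)=\sup_{(\hat\lambda,\hat\pi)\in\mathcal Q_e}\int\big[\theta\hat\lambda-\ell(\hat\lambda)\big]\,d\hat\pi=\inf_{w\in\mathcal U}\ \sup_{z\in\mathcal Z}\frac{\mathcal L_\theta w(z)}{w(z)}.$$
*For $\theta>\theta_c$, the supremum over $\mathcal Q_e$ is attained at $\hat\lambda=\lambda_\theta$.*

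The first formula is that of [15, Theorem 8]. For $d=1$, invariance gives $\int\hat\lambda\,d\hat\pi=\frac ba\int z\,d\hat\pi$, which turns it into that of [15, Theorem 2]. The second becomes that of [15, Theorem 7] on taking $w\exp(\theta\sum_iz_i/\sum_ia_i)$ as the test function there.

*Proof.* Call the supremum $S$ and the infimum $J$. We show that $S\le J\le\Gamma(\theta)\le S$.

**$S\le J$.** Since $\hat\lambda y-\ell(\hat\lambda)\le\lambda(e^y-1)$ for all real $y$, we have
$$\theta\hat\lambda-\ell(\hat\lambda)+\hat{\mathcal A}f\le e^{-f}\mathcal L_\theta e^f,\tag{4.1}$$
with equality when $\hat\lambda=\lambda e^{\theta+\Delta f}$.

Let $e^f\in\mathcal U$ and $(\hat\lambda,\hat\pi)\in\mathcal Q_e$. For the stationary process, take expectations in
$$f(Z_1)-f(Z_0)=\int_0^1Df(Z_s)\,ds+\int_0^1\Delta f(Z_{s-})\,dN_s.$$
All terms are integrable because $f$ has bounded gradient, so $\int\hat{\mathcal A}f\,d\hat\pi=0$. Integrating (4.1) gives $S\le J$.

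**$J\le\Gamma(\theta)$.** As $J$ is nondecreasing in $\theta$, we may assume $\theta>\theta_c$. Take $\kappa=1$, $\gamma=\Gamma(\theta)$ and $\varepsilon>0$, and put $B=\mathcal L_\theta-\gamma-\varepsilon$. We have $Bu=-\varepsilon u<0$, while
$$BV/V=-\beta+\lambda(e^{\theta+|a|}-1)-\gamma-\varepsilon\le-(1+\lambda)$$
outside a compact set. After multiplying $u$ by a large constant, we therefore have
$$B(V+u)\le-(1+\lambda)V\quad\text{on }\mathcal Z.\tag{4.2}$$

It remains to replace $u$ by a test function. For each $\eta>0$, we claim that some nonnegative $g\in C_c^1(\mathbb R^d)$ satisfies
$$|g-u|\le\eta V,\qquad|Dg-Du|\le\eta(1+\lambda)V.\tag{4.3}$$
By (2.4), $u=o(V)$ and $Du=o((1+\lambda)V)$. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $D\chi(|z|/R)$ is bounded uniformly in $R$ and vanishes for $|z|\le R$. So $\tilde u=\chi(|z|/R)\,u$ satisfies (4.3) with $\eta/2$ when $R$ is large.

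Both $\tilde u$ and $D\tilde u$ are continuous with compact support. Choose a nonnegative $\psi\in C_c^1(\mathbb R^d)$ within $\delta^2$ of $\tilde u$ on $\mathcal Z$, and put $g=\delta^{-1}\int_0^\delta\psi\circ\varphi_s\,ds$. As $\delta\to0$, we have, uniformly on $\mathcal Z$,
$$g\to\tilde u,\qquad Dg=\frac{\psi\circ\varphi_\delta-\psi}{\delta}\to D\tilde u.$$
This proves the claim.

For small $\eta$, (4.3) gives $|B(g-u)|\le(1+\lambda)V$, and (4.2) then gives $B(V+g)\le0$. Since $V+g=\exp(|z|+\log(1+g/V))$ belongs to $\mathcal U$, we get $J\le\gamma+\varepsilon$.

**$\Gamma(\theta)\le S$ for $\theta>\theta_c$.** Take $\hat\lambda=\lambda_\theta$ and $\kappa=1$. The process with this rate does not explode, because $M$ is a martingale. By (3.1), its first jump time from $z$ has density
$$e^\theta k(z,t)\,v(\varphi_tz+a)/v(z).$$
Start it from the probability measure proportional to $v\,d\nu$, and write $\hat{\mathbb E}$ for expectation. Since $\nu T=e^{-\theta}\nu$, the states $Z_{\tau_1}$ and $Z_0$ have the same law. Also $\hat{\mathbb E}\tau_1<\infty$ by Lemma 1(i), and $\hat{\mathbb E}|Z_0|<\infty$ because $|z|v(z)$ is bounded.

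Following the standard passage from jump chain to process (see Costa [5]), define
$$\hat\pi(g)=\frac1{\hat{\mathbb E}\tau_1}\,\hat{\mathbb E}\int_0^{\tau_1}g(Z_s)\,ds.$$
For bounded $g$, the strong Markov property gives $\hat{\mathbb E}\int_{\tau_1}^{\tau_1+t}g(Z_s)\,ds=\hat{\mathbb E}\int_0^tg(Z_s)\,ds$. Hence
$$\hat{\mathbb E}\int_0^{\tau_1}g(Z_{s+t})\,ds=\hat{\mathbb E}\int_0^{\tau_1}g(Z_s)\,ds,$$
so $\hat\pi$ is invariant. It is the only invariant probability measure, by Lemma 7 below. Moreover, $\hat\pi(\hat\lambda)=1/\hat{\mathbb E}\tau_1$, and $\hat\pi(|z|)<\infty$ because $\int_0^{\tau_1}|Z_s|\,ds\le|Z_0|/\min_ib_i$. Thus $(\hat\lambda,\hat\pi)\in\mathcal Q_e$.

For $f=\log u$, the variable $f(Z_0)$ is integrable, and $Df=\gamma+\lambda-\hat\lambda\in L^1(\hat\pi)$. Consequently,
$$0=\hat{\mathbb E}\big[f(Z_{\tau_1})-f(Z_0)\big]=\hat{\mathbb E}\Big[\int_0^{\tau_1}Df(Z_s)\,ds+\Delta f(Z_{\tau_1-})\Big]=\hat{\mathbb E}\tau_1\cdot\hat\pi(\hat{\mathcal A}f).$$
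For this $f$ and $\hat\lambda$, (4.1) is an equality with right side $\gamma$. Integrating it gives $\int[\theta\hat\lambda-\ell(\hat\lambda)]\,d\hat\pi=\gamma=\Gamma(\theta)$.

**$\Gamma(\theta)\le S$ for $\theta\le\theta_c$.** Take a constant rate $\hat\lambda=\eta$. The law $\hat\pi_\eta$ of $\sum_{\tau\le0}\varphi_{-\tau}a$, summed over a Poisson process of rate $\eta$, is invariant. It is unique by Lemma 7, and $\hat\pi_\eta(|z|)=\eta\sum_i|a_i|/b_i$. Hence
$$S\ge\eta\big(\theta+1+\log(c/\eta)\big)-\hat\pi_\eta(\lambda).$$
For each $\varepsilon>0$ we have $\lambda(z)\le\lambda_0+\varepsilon+C_\varepsilon|z|$. Letting $\eta\to0$ and then $\varepsilon\to0$ gives $S\ge-\lambda_0=\Gamma(\theta)$. ∎

**Lemma 7.** *If $\hat\lambda>0$ is continuous and the process with generator $\hat{\mathcal A}$ does not explode, then it has at most one invariant probability measure.*

*Proof.* Let $\mu$ be the image of Lebesgue measure on $\{1>s_1>\dots>s_d>0\}$ under the map $A$ of (2.3). It has a density. Suppose that $\pi$ is invariant and $\pi(E)=0$. Then there is a starting point $z$ from which $Z_n\notin E$ almost surely for all integers $n\ge1$.

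On the event $\{N_n=d\}$ we have $Z_n=\varphi_nz+A(s)$, where the ages $s_j=n-\tau_j$ have a positive joint density. Hence $\mu(E-\varphi_nz)=0$. Letting $n\to\infty$ and using continuity of translations in $L^1$ gives $\mu(E)=0$.

So $\mu\ll\pi$ for every invariant $\pi$, and no two invariant probability measures are mutually singular. If $\pi\ne\pi'$ were both invariant, normalizing the positive and negative parts of $\pi-\pi'$ would produce such a pair. ∎

**Remark 8.** Continuity of $\lambda$ is assumed in Theorems 2, 4 and 7 of [15]. It is not repeated in Theorem 8 there, but it cannot simply be dropped. If $d=1$, $\lambda(0)=1$ and $\lambda=2$ on $(0,\infty)$, then $\mathbb E e^{\theta N_t}\ge e^{-t}$. On the other hand, $S\le2(e^\theta-1)<-1$ for $\theta<-\log2$, since no $\hat\pi$ arising in $\mathcal Q_e$ charges $0$.
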